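\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\AG}{A_\Gamma}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tr}{tr}

\title[Automorphism groups of RAAGs]{A short proof of finiteness properties
for automorphism groups of right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Charney and Vogtmann that the outer
automorphism group of any right-angled Artin group is virtually torsion-free and
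of finite virtual cohomological dimension. The proof is an induction on Torelli
subgroups and uses no generating set for the automorphism group.
\end{abstract}

\maketitle

\section{Introduction}

A finite simplicial graph $\G$ presents a right-angled Artin group $\AG$, with a
generator for each vertex and a commutation relation for each edge. Free groups
and free abelian groups both arise in this way, so one expects features shared by
$\Out(F_n)$ and $\GL_n(\Z)$ to persist in $\Out(\AG)$. Charney and Vogtmann
\cite{ChVo09} confirmed this for two basic finiteness properties: $\Out(\AG)$
always has a torsion-free subgroup of finite index, and its virtual cohomological
dimension is finite.

Their proof, which extends joint work with Crisp \cite{ChCrVo}, is an induction
that passes from a graph to the links of its vertices. Disconnected graphs are
handled by results on the outer spaces of Culler--Vogtmann \cite{CuVo} and
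Guirardel--Levitt \cite{GuLe}, and the work lies in the connected case. There they
order the vertices, attach a join to each maximal equivalence class, and use the
Laurence--Servatius generators \cite{La,Ser} to show that a finite index subgroup
preserves these joins. They then project from joins to links and analyze the
kernel in two stages, treating groups with center separately. Stronger results
have since been obtained by longer arguments. Day and Wade \cite{DaWa} found a
finite classifying space for a finite index subgroup, Bregman, Charney and
Vogtmann \cite{BrChVo} built an outer space for $\AG$, and Fioravanti \cite{Fi}
treated all virtually special groups. Virtual torsion-freeness also follows from
work of Toinet \cite{To}, Wade \cite{Wa} and Bregman \cite{Br} on the Torelli
subgroup, the kernel of the action of $\Out(\AG)$ on $H_1(\AG)$.

In this paper we keep the induction on links, but apply it to the Torelli subgroup
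and bring in $\GL_n(\Z)$ only at the end. Torelli automorphisms preserve exponent
sums, and a few lines of Bass--Serre theory then show that they preserve
\emph{every} link up to conjugacy. For connected $\G$, exponent sums also embed
the kernel of the restriction to links in a free abelian group. We therefore need
neither the Laurence--Servatius theorem nor a description of normalizers. The
ordering of vertices, the joins, the second stage of the kernel computation and
the special case of non-trivial center all disappear. The only input beyond
textbook material is the outer space of a free product, which the original proof
also requires.

\section{Link subgroups}

Let $\G$ have vertex set $V$, and write $A=\AG$. We identify a subset of $V$ with
the full subgraph on it. The link $\lk(v)$ is the set of neighbors of $v$, and
$\st(v)=\lk(v)\cup\{v\}$. We write $e_v\colon A\to\Z$ for the exponent sum of $v$,
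$c_a$ for the conjugation $x\mapsto axa^{-1}$, and $C(\,\cdot\,)$ for centralizers
in $A$.

For $S\subseteq V$, let $A_S$ be the subgroup generated by $S$. Killing the other
generators defines a retraction $r_S\colon A\to A_S$ and shows that $A_S$ is the
right-angled Artin group of $S$. Since $r_Sr_{S'}=r_{S\cap S'}$, we have
$A_S\cap A_{S'}=A_{S\cap S'}$. The \emph{link subgroup} of $v$ is
$L_v=A_{\lk(v)}$.

The next lemma recognizes $L_v$ from centralizers and exponent sums. It can be
deduced from the centralizer theorem of Servatius \cite{Ser}, but the usual
argument with an axis in a tree proves it directly.

\begin{lemma}\label{axis}
If $e_v(g)\neq0$, then $C(g)\cap\ker e_v$ lies in a conjugate of $L_v$. Moreover,
$C(v)\cap\ker e_v=L_v$.
\end{lemma}

\begin{proof}
The group $A$ is the HNN extension of $A_{V-\{v\}}$ in which the stable letter $v$
centralizes $L_v$. In its Bass--Serre tree \cite{Trees}, vertex stabilizers lie in
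$\ker e_v$ and edge stabilizers are conjugates of $L_v$. So $g$ fixes no vertex,
and translates an axis by some $m\neq0$. An element $h\in C(g)$ preserves this
axis and its direction, so it translates the axis by some $k\in\Z$. Then
$h^mg^{-k}$ fixes a vertex, whence $m\,e_v(h)=k\,e_v(g)$. If $e_v(h)=0$, it follows
that $k=0$, so $h$ fixes every edge of the axis. This proves the first statement.
The axis of $v$ consists of the edges $v^iL_v$, each with stabilizer $L_v$, which
proves the second.
\end{proof}

\begin{corollary}\label{centralizers}
We have $C(v)=A_{\st(v)}$, and $C(A_S)=A_{S^\perp}$ where
$S^\perp=\bigcap_{x\in S}\st(x)$. In particular, the center $Z(A)=A_{V^\perp}$ is
a direct factor of $A$, with complement $A_{V-V^\perp}$.
\end{corollary}

\begin{proof}
If $h\in C(v)$, then $hv^{-e_v(h)}\in L_v$ by the lemma. This gives the first
formula, and intersecting over $v\in S$ gives the second.
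\end{proof}

\section{Restriction homomorphisms}

\begin{definition}
The \emph{Torelli subgroup} $\I(\G)\leq\Out(A)$ is the kernel of the action on
$H_1(A)=\Z^V$. Thus an automorphism $\phi$ represents an element of $\I(\G)$
exactly when $e_u\circ\phi=e_u$ for all $u\in V$.
\end{definition}

Hensel and Kielak \cite[Lemma 4.6]{HeKi} showed, by checking generators, that pure
untwisted automorphisms preserve links up to conjugacy. By Day's generating set
for $\I(\G)$ \cite{Da}, this covers the Torelli subgroup. Lemma~\ref{axis} lets us
reach the same conclusion without generators.

\begin{proposition}\label{restriction}
Let $v\in V$. Every $\Phi\in\I(\G)$ has a representative $\phi$ with
$\phi(L_v)\subseteq L_v$. Any such $\phi$ restricts to an automorphism of $L_v$
whose outer class depends only on $\Phi$, and this defines a homomorphism
\[
R_v\colon\I(\G)\to\I(\lk(v)).
\]
\end{proposition}

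\begin{proof}
Any representative $\phi$ satisfies $e_v(\phi(v))=1$ and
$\phi(L_v)\subseteq C(\phi(v))\cap\ker e_v$. By Lemma~\ref{axis}, we can compose
$\phi$ with an inner automorphism to get $\phi(L_v)\subseteq L_v$.

Suppose that $c_a\phi$ also maps $L_v$ into itself, and let $r=r_{\lk(v)}$. For
$x\in L_v$,
\[
a\,\phi(x)\,a^{-1}=r\bigl(a\,\phi(x)\,a^{-1}\bigr)=r(a)\,\phi(x)\,r(a)^{-1}.
\]
So the two restrictions differ by an inner automorphism of $L_v$. In particular,
an inner automorphism of $A$ that maps $L_v$ into itself restricts to an inner
automorphism of $L_v$. This applies to $\phi\psi$ and $\psi\phi$, where $\psi$
represents $\Phi^{-1}$ and $\psi(L_v)\subseteq L_v$. Hence $\phi$ restricts to an
automorphism of $L_v$. The restriction preserves exponent sums, and restricting is
compatible with composition.
\end{proof}

Taken together, these maps give a homomorphism
\[
R=(R_v)_{v\in V}\colon\I(\G)\to\prod_{v\in V}\I(\lk(v)).
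\]

\section{The kernel of the restriction homomorphism}

Throughout this section $\G$ is connected with at least two vertices, and $K$ is
the kernel of $R$.

\begin{lemma}\label{stars}
If $\phi$ represents an element of $K$, then for each $v\in V$ there is $g_v\in A$
such that $\phi$ agrees with $c_{g_v}$ on $A_{\st(v)}$.
\end{lemma}

\begin{proof}
The statement does not depend on the representative. The vertex $v$ lies in some
link, so $\phi(v)$ is conjugate to $v$, and we may assume $\phi(v)=v$. Then $\phi$
preserves $C(v)\cap\ker e_v=L_v$. Since $R_v$ is trivial on $K$, it acts on $L_v$
as $c_a$ for some $a\in L_v$. Both $\phi$ and $c_a$ fix $v$, so they agree on
$A_{\st(v)}$.
\end{proof}

We now record the exponent sums of the conjugating elements and compare them
across edges. This idea comes from the proof of \cite[Theorem 4.1]{ChVo09}; see
also \cite[Theorem 3.3]{ChVo11}.

\begin{theorem}\label{kernel}
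The group $K$ embeds in $\Z^N$ for some $N$.
\end{theorem}

\begin{proof}
Let $\phi$ represent an element of $K$. For vertices $u,x$ with $u\notin\st(x)$,
write $\phi(x)=gxg^{-1}$ and set
\[
t_{u,x}(\phi)=e_u(g).
\]
This does not depend on $g$, because $e_u$ vanishes on $C(x)=A_{\st(x)}$. It is
additive in $\phi$: if $\psi(x)=hxh^{-1}$, then $\phi\psi$ conjugates $x$ by
$\phi(h)g$, and $e_u(\phi(h)g)=e_u(h)+e_u(g)$. Since $t_{u,x}(c_a)=e_u(a)$ is
independent of $x$, the differences $t_{u,x}-t_{u,y}$, for $x,y\notin\st(u)$,
descend to finitely many homomorphisms $K\to\Z$. We show that if they all vanish
on $\phi$, then $\phi$ is inner.

In that case $t_{u,x}(\phi)$ depends only on $u$. After composing $\phi$ with a
suitable $c_a$, we may assume that every $t_{u,x}(\phi)$ is zero. We claim that
the elements $g_v$ of Lemma~\ref{stars} can then be chosen with $e_u(g_v)=0$ for
all $u$. If $u$ commutes with all of $\st(v)$, we arrange this by multiplying
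$g_v$ on the right by a power of $u$. Otherwise $u\notin\st(x)$ for some
$x\in\st(v)$, and already $e_u(g_v)=t_{u,x}(\phi)=0$.

Let $v$ and $w$ be adjacent, and put $S=\st(v)\cap\st(w)$. The maps $c_{g_v}$ and
$c_{g_w}$ agree on $A_S$, so $g_w^{-1}g_v\in A_{S^\perp}$ by
Corollary~\ref{centralizers}. As $v,w\in S$, we have $S^\perp\subseteq S$, so the
vertices of $S^\perp$ commute with one another. All exponent sums of
$g_w^{-1}g_v$ vanish, and therefore $g_v=g_w$. Since $\G$ is connected, all the
$g_v$ coincide and $\phi$ is inner.
\end{proof}

\section{Virtual cohomological dimension}

We use the following standard properties of cohomological dimension
\cite[Chapter VIII]{Brown}, \cite{Serre}.
\begin{enumerate}
\item[(a)] If $H\leq G$, then $\cd H\leq\cd G$. If $H$ is normal, then
$\cd G\leq\cd H+\cd G/H$. A group of finite cohomological dimension is
torsion-free.
\item[(b)] If $G$ acts simplicially on a contractible complex of dimension $d$,
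and every simplex stabilizer has cohomological dimension at most $c$, then
$\cd G\leq c+d$.
\item[(c)] The kernel of $\GL_n(\Z)\to\GL_n(\Z/3)$ has finite cohomological
dimension. (It is torsion-free, so it acts freely and properly on the cone of
positive definite quadratic forms.)
\end{enumerate}
Right-angled Artin groups have finite cohomological dimension, by induction and
(b) applied to the tree in Lemma~\ref{axis}.

For disconnected graphs we need outer space. Let $G=G_1*\dots*G_p*F_k$ with
$p+k\geq2$, where each $G_i$ is finitely generated, freely indecomposable and not
cyclic. Consider minimal simplicial $G$-trees $T$ in which edge stabilizers are
trivial, the non-trivial vertex stabilizers are the conjugates of the $G_i$, and
the remaining vertices have valence at least $3$. The quotient $X=T/G$ is a finite
graph of rank $k$. It has one vertex $x_i$ for each $G_i$, of valence $n_i\geq1$
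say, and its other vertices have valence at least $3$. Counting with the Euler
characteristic shows that $X$ has at most $2p+3k-3$ edges. The equivariant
isomorphism classes of these trees are partially ordered by collapsing orbits of
edges, and the \emph{spine} is the geometric realization of this poset. The group
$\Out(G)$ acts on it. Collapsing lowers the number of edges of $X$, so the spine
is finite-dimensional and the stabilizer of a simplex fixes its vertices.

\begin{theorem}[Culler--Vogtmann, Guirardel--Levitt]\label{outer}
The spine is contractible. If $O_T\leq\Out(G)$ is the group of elements that fix
$T$ and induce the identity on $X$, then restriction to the vertex groups gives an
exact sequence
\[
1\to\prod_{i=1}^p G_i^{\,n_i}/Z(G_i)\to O_T\to\prod_{i=1}^p\Out(G_i),
\]
where $Z(G_i)$ is embedded diagonally.
\end{theorem}

For $p=0$ this is \cite{CuVo}, the group $O_T$ being trivial because
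$G=\pi_1(X)$. For $p\geq1$ it is in \cite[Sections 4 and 5]{GuLe}. The next proof
adapts to the Torelli subgroup the way Guirardel and Levitt use this action;
compare \cite[Section 3]{DaSaWa}.

\begin{proposition}\label{free}
Let $\G$ be disconnected, and let $\G_1,\dots,\G_p$ be those of its components
that contain an edge. If each $\I(\G_i)$ has finite cohomological dimension, then
so does $\I(\G)$.
\end{proposition}

\begin{proof}
We have $A=G_1*\dots*G_p*F_k$, where $G_i=A_{\G_i}$ and $k$ is the number of
isolated vertices. Each $G_i$ is freely indecomposable. Indeed, in a free
splitting of $G_i$ the subgroup $\Z^2$ spanned by an edge of $\G_i$ lies in a
conjugate of a factor. Distinct such conjugates meet trivially, so by connectivity
one of them contains every generator. Thus Theorem~\ref{outer} applies, and by (b)
it suffices to bound the cohomological dimension of the stabilizer $H\leq\I(\G)$
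of a tree $T$, independently of $T$.

We first show that $H\leq O_T$, by a standard Lefschetz count. Let $\alpha$ be the
automorphism of $X$ induced by an element of $H$. It fixes each $x_i$, since the
$G_i$ have distinct images in $H_1(A)$. It acts trivially on $H_1(X)$, which is a
quotient of $H_1(A)$. The Hopf trace formula for cellular chains therefore gives
\[
\tr\bigl(1-\alpha\mid C_0(X)\bigr)=\tr\bigl(1-\alpha\mid C_1(X)\bigr).
\]
The left side is the number $m$ of vertices moved by $\alpha$. An edge contributes
$0$ to the right side if it is fixed with its orientation, and at least $1$
otherwise. Moved vertices have valence at least $3$, so at least $3m/2$ edges have
a moved endpoint. Hence $m\geq3m/2$, both sides vanish, and $\alpha$ is the
identity.

Restriction preserves exponent sums, so $H$ maps to $\prod\I(\G_i)$, with kernel
contained in $\prod G_i^{\,n_i}/Z(G_i)$. By Corollary~\ref{centralizers}, $Z(G_i)$
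is a direct factor of $G_i$, so
$G_i^{\,n_i}/Z(G_i)\cong G_i^{\,n_i-1}\times G_i/Z(G_i)$ embeds in $G_i^{\,n_i}$.
Now (a) gives
\[
\cd H\leq\sum_{i=1}^p\bigl(n_i\cd G_i+\cd\I(\G_i)\bigr).
\]
The $n_i$ are bounded because the number of edges of $X$ is bounded.
\end{proof}

It remains to carry out the induction.

\begin{theorem}\label{main}
Let $\G$ be any finite simplicial graph, with $n$ vertices. Then $\I(\G)$ and the
kernel of $\Out(\AG)\to\GL_n(\Z/3)$ have finite cohomological dimension.
Consequently $\Out(\AG)$ is virtually torsion-free, and its virtual cohomological
dimension is finite.
\end{theorem}

\begin{proof}
We prove that $\cd\I(\G)<\infty$ by induction on $n$. For $n\leq1$ the group is
trivial, so let $n\geq2$. If $\G$ is disconnected, its components have fewer than
$n$ vertices and Proposition~\ref{free} applies. If $\G$ is connected, then (a)
gives
\[
\cd\I(\G)\leq\cd K+\sum_{v\in V}\cd\I(\lk(v)).
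\]
The first term is finite by Theorem~\ref{kernel}, and the others are finite by
induction.

The kernel of $\Out(\AG)\to\GL_n(\Z/3)$ has finite index in $\Out(\AG)$. It
contains $\I(\G)$, and the quotient embeds in the kernel of
$\GL_n(\Z)\to\GL_n(\Z/3)$. By (a) and (c), it has finite cohomological dimension
and is torsion-free.
\end{proof}

The assertions about the Torelli and congruence subgroups go slightly beyond
\cite{ChVo09}, but they are not new: they follow from \cite{DaWa}. They matter
here because virtual torsion-freeness is not preserved by extensions, so the last
step needs $\I(\G)$ itself to be torsion-free. This is why we proved
Proposition~\ref{free} from the action on the spine, where \cite{ChVo09} quotes
the virtual statement that Guirardel and Levitt derive from the same action.

\end{document}
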